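\documentclass[10pt,letterpaper]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}
  \hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\title{A non--algebraizable singularity without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 A germ of holomorphic foliation on $(\C^2,0)$ is called algebraizable if, in suitable coordinates, it is a germ of a foliation of a projective surface. We give a short and self--contained proof that the germs constructed by Ram\'{i}rez \cite{Ramirez} are not algebraizable. In place of the formal classification of degenerate singularities we use a derivation of the field $\C$ and a single comparison of lowest order terms.
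\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic 1--form $\omega$ on $(\C^2,0)$ with an isolated zero. The foliation it defines is \emph{algebraizable} if it is holomorphically conjugate to the germ, at a smooth point of a projective surface, of an algebraic foliation, that is, of a foliation given by a rational 1--form. Genzmer and Teyssier \cite{GT} showed that some saddle--nodes are not algebraizable, and Ram\'{i}rez \cite{Ramirez} found the first explicit examples of non--algebraizable germs. His idea is that an algebraic foliation is defined over a finitely generated field, so that its formal invariants cannot have infinite transcendence degree. His proof, the only one we know of, rests on the existence and uniqueness of the formal normal form of Ortiz--Bobadilla, Rosales--Gonz\'{a}lez and Voronin \cite{ORV}. It rectifies a separatrix recursively and then inspects the normalization algorithm of \cite{ORV} to see that the field of definition never grows.

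We keep the idea of transcendence, but we do not normalize anything. Given a conjugacy between $\omega$ and an algebraic foliation, we \emph{differentiate} it with respect to a transcendental coefficient of $\omega$ on which the algebraic foliation does not depend. This turns the conjugacy into a linear equation. The lowest order term of that equation is a first order differential equation for a rational function of one variable, and a look at poles and degrees shows that it has no solution. There is no induction, and no result on the classification of singularities is used. The statement is the following.

\begin{theorem}[\cite{Ramirez}]\label{thm:main}
 Let $\lambda_1,\lambda_2,\lambda_3\in\C\setminus\Q$ have sum $1$, and let $f_1,f_2,f_3$ be pairwise non--proportional linear forms whose product $T$ is divisible by $x$. Let $b(x)=\sum_{k\geq0}b_kx^k$ be a convergent series such that $\Q(b_0,b_1,\ldots)$ has infinite transcendence degree over $\Q$. Put
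 \begin{equation}\label{eq:example}
  \omega_0=T\sum_{j=1}^{3}\lambda_j\frac{df_j}{f_j},\qquad
  \omega=\omega_0+x^2b(x)(x\,dy-y\,dx).
 \end{equation}
 Then the foliation defined by $\omega$ on $(\C^2,0)$ is not algebraizable.
\end{theorem}

\begin{remark}\label{rmk:cone}
 The condition $x\mid T$ is not displayed in \cite[Theorem 1]{Ramirez}. It enters that paper through the standing convention $T=xy(x-y)$ of \cite[Remark 5]{Ramirez}, under which the proof is carried out. It cannot be omitted: for arbitrary $f_j$ the statement is false, as we show in Proposition \ref{prop:counter}. Our proof does also cover all but countably many other positions of the line $x=0$ (Remark \ref{rmk:generic}).
\end{remark}

\begin{remark}\label{rmk:LW}
 The explicit choice in \cite{Ramirez} is $b_k=e^{-k\sqrt{k}}$. The algebraic numbers $k\sqrt{k}$ with $k$ prime are linearly independent over $\Q$, so the corresponding $b_k$ are algebraically independent by the Lindemann--Weierstrass theorem.
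\end{remark}

Our tools have precedents. Detecting fields of definition by derivations of the ground field is a known method in algebraic geometry, developed notably by Buium \cite{Buium}. Equation (\ref{eq:linear}) below is the usual equation of a first order unfolding, see Suwa \cite{Suwa}. Lemma \ref{lemma:ode} is an infinitesimal counterpart of the uniqueness of the normal form in \cite{ORV}. No result of these papers is needed here.

In the opposite direction, Casale \cite{Casale} and Calsamiglia and Sad \cite{CS} have algebraized certain dicritical germs which become regular after one blow--up. Genzmer and Mol \cite{GM} have since proved that every germ of meromorphic function on $(\C^2,0)$ is algebraic in suitable coordinates.

\section{Derivations and algebraizable singularities}

A \emph{derivation} of $\C$ is an additive map $D\colon\C\to\C$ satisfying the Leibniz rule. If $c$ is transcendental over a subfield $\K\subset\C$, there is a derivation with $D|_\K=0$ and $Dc=1$. Indeed, complete $c$ to a transcendence basis of $\C$ over $\K$, take $\partial/\partial c$, and recall that in characteristic zero derivations extend to algebraic extensions.

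We let $D$ act on formal power series and formal differential forms by applying it to each Taylor coefficient. This action satisfies the Leibniz rule and commutes with $d$. If $A(z,w)$ is a series with $DA=0$ and $\phi=(\phi_1,\phi_2)$ is a formal map with $\phi(0)=0$, we have the chain rule
\begin{equation}\label{eq:chain}
 D(A\circ\phi)=(A_z\circ\phi)\,D\phi_1+(A_w\circ\phi)\,D\phi_2.
\end{equation}
This is the Leibniz rule when $A$ is a polynomial, and each coefficient of either side depends only on a finite jet of $A$.

\begin{lemma}\label{lemma:linear}
 Suppose that $\omega$ defines an algebraizable foliation. There is a finitely generated field $\K\subset\C$ with the following property. For every derivation $D$ of $\C$ vanishing on $\K$ there is a formal vector field $X$, with no constant or linear terms, such that $g=\omega(X)$ satisfies
 \begin{equation}\label{eq:linear}
  dg\wedge\omega-g\,d\omega=D\omega\wedge\omega.
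 \end{equation}
\end{lemma}

\begin{proof}
 Let $(S,p)$ be the pointed surface carrying the algebraic foliation, and choose rational functions $z,w$ on $S$ which are local coordinates centered at $p$. Near $p$ the foliation is generated by a form $\eta=A\,dz+B\,dw$ with an isolated zero, where $A,B$ are rational functions on $S$, regular at $p$. We regard them as power series in $z,w$. By hypothesis
 \[ \omega=u\,\phi^\ast\eta,\qquad \phi^\ast\eta=(A\circ\phi)\,d\phi_1+(B\circ\phi)\,d\phi_2, \]
 for a unit $u$ and a germ of biholomorphism $\phi$ of $(\C^2,0)$.

 Since $S$ is a surface, there are non--zero polynomials $F,G$ with $F(z,w,A)=G(z,w,B)=0$. Take them of least degree in the third variable. Let $\K$ be generated by the coefficients of $F$, of $G$ and of the linear part of $\phi$, and let $D$ vanish on $\K$. Applying $D$ to the first relation gives $\partial_3F(z,w,A)\,DA=0$. The first factor is non--zero by minimality, so $DA=0$. Likewise $DB=0$.

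 The Jacobian matrix of $\phi$ is invertible, so the equations $X\phi_1=D\phi_1$, $X\phi_2=D\phi_2$ define a formal vector field $X$. It has no constant or linear terms because $D\phi_1$ and $D\phi_2$ have none. By (\ref{eq:chain}), $D$ and $X$ agree also on $A\circ\phi$ and $B\circ\phi$. Both $D$ and the Lie derivative $L_X$ satisfy the Leibniz rule and commute with $d$, so they agree on $\phi^\ast\eta$. Hence $D\omega-L_X\omega=(Du-Xu)\,\phi^\ast\eta$ is a multiple of $\omega$, and Cartan's formula gives
 \[ D\omega\wedge\omega=L_X\omega\wedge\omega=dg\wedge\omega+(\iota_Xd\omega)\wedge\omega=dg\wedge\omega-g\,d\omega. \]
 The last equality is obtained by contracting $d\omega\wedge\omega=0$ with $X$.
\end{proof}

\section{Proof of the Theorem}

After renumbering, making a linear change of coordinates which fixes $x$, and rescaling $\omega$, we may assume that $f_1=x$, $f_2=y$, $f_3=y-x$. This only multiplies $b$ by a non--zero constant. In the coordinates $x$ and $t=y/x$ we have
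\begin{equation}\label{eq:chart}
 T=x^3P,\qquad \frac{\omega_0}{T}=\frac{dx}{x}+\frac{Q}{P}\,dt,
\end{equation}
where $P=t(t-1)$ and $Q=\lambda_2(t-1)+\lambda_3t$.

\begin{lemma}\label{lemma:ode}
 If $k\geq1$ is an integer and $r\in\C(t)$ is non--zero, then $Pr'-kQr$ is not constant.
\end{lemma}

\begin{proof}
 If $r$ is a polynomial with leading term $ct^n$, the coefficient of $t^{n+1}$ in $Pr'-kQr$ is $c\,(n-k+k\lambda_1)\neq0$. Otherwise $r$ has a pole of order $m\geq1$ at some $t_0\in\C$. Write
 \[ Pr'-kQr=r\cdot P\cdot\Big(\frac{r'}{r}-\frac{k\lambda_2}{t}-\frac{k\lambda_3}{t-1}\Big). \]
 The last factor has a pole at $t_0$, since its residue is $-m$, $-m-k\lambda_2$ or $-m-k\lambda_3$. The zeros of $P$ are simple, so the product has a pole at $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Assume that the foliation is algebraizable. Take the field $\K$ of Lemma \ref{lemma:linear} and adjoin the $\lambda_j$ to it. Some coefficient of $b$ is transcendental over this field, so there is a derivation $D$ vanishing on it with $Db\neq0$. We have $D\omega=x^2(Db)(x)(x\,dy-y\,dx)$, and $\omega$ takes the value $T$ on the radial vector field. Thus (\ref{eq:linear}) reads
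 \[ dg\wedge\omega-g\,d\omega=-x^2(Db)(x)\,T\,dx\wedge dy. \]
 In particular $g\neq0$. Both $\omega$ and $X$ vanish to order at least two, so the lowest non--zero homogeneous part $h$ of $g=\omega(X)$ has degree $k+3$ for some $k\geq1$. The terms of degree $k+4$ in the coefficient of $dx\wedge dy$ give
 \begin{equation}\label{eq:lowest}
  dh\wedge\omega_0-h\,d\omega_0=-c\,x^{k+1}\,T\,dx\wedge dy,\qquad c=Db_{k-1}\in\C.
 \end{equation}
 Since $\omega_0/T$ is closed, the left hand side equals $T^2\,d(h/T)\wedge(\omega_0/T)$. Write $h/T=x^kr(t)$, with $r$ a non--zero rational function. Dividing (\ref{eq:lowest}) by $T^2$ and using (\ref{eq:chart}) and $dx\wedge dy=x\,dx\wedge dt$, we obtain
 \[ x^{k-1}\Big(\frac{kQr}{P}-r'\Big)\,dx\wedge dt=-\frac{c\,x^{k-1}}{P}\,dx\wedge dt. \]
 That is, $Pr'-kQr=c$, which contradicts Lemma \ref{lemma:ode}.
\end{proof}

The convergence of $\phi$ and $u$ was never used, so the foliation is not even formally conjugate to an algebraic one.

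\subsection*{The position of the tangent cone}

The proof of Theorem \ref{thm:main} is complete. We finish by justifying the two claims of Remark \ref{rmk:cone} about the case $x\nmid T$.

\begin{remark}\label{rmk:generic}
 Fix $\omega_0$, and replace $x^2b(x)$ in (\ref{eq:example}) by $\ell^2b(\ell)$, where $\ell$ is any non--zero linear form. For $k\geq1$ let $V_k$ be the image of the linear map $h\mapsto dh\wedge\omega_0-h\,d\omega_0$ on homogeneous polynomials of degree $k+3$. We saw that (\ref{eq:lowest}) has no solution $h\neq0$, whatever the constant $c$. So this map is injective, and the algebraic condition $\ell^{k+1}T\,dx\wedge dy\in V_k$ fails for $\ell=f_1$. It therefore holds for only finitely many lines $\ell=0$. If $\ell$ avoids these lines for every $k$, the proof above applies once the coefficients of $\ell$ are adjoined to $\K$, since (\ref{eq:lowest}) remains impossible with $\ell^{k+1}$ in place of $x^{k+1}$.
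\end{remark}

\begin{proposition}\label{prop:counter}
 Let $(f_1,f_2,f_3)=(y,\,y-x,\,y+x)$ and $(\lambda_1,\lambda_2,\lambda_3)=(1-2i,\,i,\,i)$. For every odd convergent series $b$, for instance $b(x)=\sum_{k\text{ odd}}e^{-k\sqrt{k}}x^k$, the foliation defined by the form $\omega$ in \textnormal{(\ref{eq:example})} is holomorphically conjugate to that of the polynomial form $\omega_0$.
\end{proposition}

\begin{proof}
 Put $\mu=1-2i$ and $b(x)=x\beta(x^2)$. Then $\omega$ is the pull--back by $z=x^2$ of
 \[ \theta=(y^2-\mu z)\,dy-iy\,dz+z\beta(z)\big(z\,dy-\tfrac12\,y\,dz\big). \]
 Poincar\'{e}'s theorem \cite[\S5]{IY} says that a holomorphic vector field on $(\C^2,0)$ whose eigenvalues have non--real ratio is linearized by a biholomorphism tangent to the identity. For the vector field dual to $\theta$ this ratio is $2+i$. So there are coordinates $(Y,Z)$, tangent to $(y,z)$, in which $\theta$ is a unit times $\mu Z\,dY+iY\,dZ$.

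 The curve $z=0$ is a graph $Z=\gamma(Y)$. On it $\theta$ restricts to $y^2dy$, so $\mu\gamma+iY\gamma'$ has order exactly two. As $\mu+in\neq0$ for all integers $n$, we get $\gamma=Y^2U(Y)$ with $U(0)\neq0$. Fix a branch of $\log U$ and set $Y_1=YU^{i}$, $Z_1=ZU^{-\mu}$. Then
 \[ \mu\frac{dY_1}{Y_1}+i\frac{dZ_1}{Z_1}=\mu\frac{dY}{Y}+i\frac{dZ}{Z},\qquad
    Y_1^2-Z_1=U^{-\mu}\big(\gamma(Y)-Z\big)=zv, \]
 where $v$ is a unit. Now substitute $z=x^2$. The functions $X_1=x\sqrt{v}$ and $Y_1$ are holomorphic coordinates near $(x,y)=(0,0)$, and $Z_1=Y_1^2-X_1^2$. The foliation of $\omega$ is therefore given by
 \[ \mu\frac{dY_1}{Y_1}+i\,\frac{d(Y_1^2-X_1^2)}{Y_1^2-X_1^2}, \]
 which is $\omega_0/T$ written in the variables $(X_1,Y_1)$.
\end{proof}

\end{document}
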